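\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Generalized K\"ahler manifolds CYT for only one complex structure]{Generalized K\"ahler Manifolds Which Are CYT\\ for Only One Complex Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized K\"ahler structure consists of a Riemannian metric $g$ and two orthogonal complex structures $I$, $J$ whose Bismut connections have closed and opposite torsion forms. The metric is called Calabi--Yau with torsion (CYT) for $I$ if the Ricci form of the corresponding Bismut connection vanishes. It has been asked whether, on a compact manifold, the CYT condition for $I$ implies the one for $J$. We prove that this is true exactly in complex dimension at most two. For every $n\ge 3$ we construct a compact simply connected generalized K\"ahler manifold of complex dimension $n$ such that $g$ is CYT for $I$, while $J$ admits no metric which is both pluriclosed and CYT. We also show that the first Chern classes of $I$ and $J$ can be prescribed independently on the product of $S^2$ with any compact simply connected Lie group of positive even rank.
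\end{abstract}

\subjclass[2020]{53C55; 53D18; 53C05; 53C25; 22E46}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,I,g)$ carries exactly one connection $\nabla^{\rm B}$ which preserves $g$ and $I$ and for which
\[
H(X,Y,Z)=g\big(T^{\rm B}(X,Y),Z\big)
\]
is a $3$-form, where $T^{\rm B}$ denotes the torsion. This is the Bismut connection \cite{Bismut}. Its Ricci form
\[
\rho_I(X,Y)=\frac12\sum_j g\big(R^{\rm B}(X,Y)Ie_j,e_j\big),
\]
where $(e_j)$ is an orthonormal frame, represents $2\pi c_1(M,I)$. The metric is \emph{Calabi--Yau with torsion} (CYT) if $\rho_I=0$. It is \emph{SKT}, or \emph{pluriclosed}, if ${\rm d}H=0$, which amounts to $\partial\overline\partial F=0$ for the fundamental form $F=g(I\cdot,\cdot)$. Metrics with both properties are also known as Bismut--Hermitian--Einstein metrics. They are fixed points of the pluriclosed flow \cite{GJS}.

A \emph{generalized K\"ahler} structure $(g,I,J)$ is a pair of SKT structures with the same metric and with opposite torsion forms. These structures were found by Gates, Hull and Ro\v cek \cite{GHR} as the targets of $(2,2)$-supersymmetric sigma models, and were reformulated by Gualtieri \cite{Gualtieri} in the language of generalized complex geometry. The basic non-K\"ahler examples are the even-dimensional compact Lie groups with a bi-invariant metric, a left-invariant Samelson complex structure $I$ and a right-invariant one $J$ \cite{Gualtieri,Samelson}. For them both Bismut connections are flat.

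The two complex structures of a generalized K\"ahler manifold are closely tied. The curvature tensors of the two Bismut connections are transposes of each other \cite{Bismut}, so one is flat if and only if the other is. By \cite[Corollary~1.4]{GJS}, if $M$ is compact and $I$ admits a Bismut flat metric with the same torsion class as $g$, then $J$ admits a Bismut flat metric as well. Moreover, if $M$ is compact and $\rho_I=0$, then $g$ is a steady generalized Ricci soliton \cite[Proposition~2.6]{GJS}, and the soliton equations are symmetric in $I$ and $J$. Compact SKT and CYT threefolds with non-flat Bismut connection are now known \cite{ALL}, and Brienza \cite{Brienza} has recently studied and constructed compact generalized K\"ahler threefolds with $\rho_I=\rho_J=0$.

It is therefore reasonable to ask whether $\rho_I=0$ already forces $\rho_J=0$. This question is raised in \cite[Section~3.3]{Brienza}, where it is recorded as open even for compact manifolds.

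In this paper we answer it in every dimension. The implication holds on compact complex surfaces, as a consequence of a theorem of Gauduchon and Ivanov, and it fails in every complex dimension $n\ge3$. The failure cannot be repaired by changing the metric: we obtain compact simply connected examples in which $g$ is CYT for $I$ and no SKT metric on $(M,J)$ is CYT. For $n\ge4$ the obstruction is topological, since $c_1(M,I)=0$ and $c_1(M,J)\neq0$. More generally, if $L$ is a compact simply connected Lie group of positive even rank, every pair of even classes in $H^2(S^2\times L,\mathbb Z)$ is the pair of first Chern classes of a generalized K\"ahler structure. For $n=3$ the manifold is $S^3\times S^3$, and the obstruction is the instability of a holomorphic vector bundle. The results are collected in Corollary~\ref{main}.

The examples are quotients of a Lie group by a one-parameter group which acts on both sides with generators of equal length. This kind of reduction is not new. It is the geometry of the anomaly-free gauged Wess--Zumino--Witten models \cite{KS,Witten}, and a special case of the reduction of generalized K\"ahler structures and generalized metrics in \cite{BCG,Cavalcanti}. It includes the current--current deformations of \cite{HS}, and related metrics appear in \cite{PR,Streets}. We give a direct proof of what we need. The point which we exploit is that the Ricci form of $I$ is controlled by the generator acting on the right, the Ricci form of $J$ by the generator acting on the left, and the two generators are related only through their length.

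\section{Preliminaries on Lie groups with a bi-invariant metric}

Let $G$ be a connected Lie group with a bi-invariant Riemannian metric $\langle\cdot,\cdot\rangle$, and let $\mathfrak t$ be a maximal abelian subalgebra of its Lie algebra $\mathfrak g$. We regard the roots as real linear forms on $\mathfrak t$, so that
\[
\mathfrak g^{\rm c}=\mathfrak t^{\rm c}\oplus\bigoplus_{\alpha}\mathfrak g_\alpha,\qquad
[v,E]={\rm i}\alpha(v)E\quad\text{for } v\in\mathfrak t,\ E\in\mathfrak g_\alpha .
\]
We fix a system $P$ of positive roots and put
\[
\sigma=\sum_{\alpha\in P}\alpha .
\]
The simple coroots $h_1,h_2,\dots\in\mathfrak t$ are linearly independent and satisfy
\begin{equation}\label{coroots}
\exp(2\pi h_j)=e,\qquad \sigma(h_j)=2 .
\end{equation}

Suppose that $\dim G$ is odd and let $v\in\mathfrak t$ be nonzero. Then $\mathfrak t\cap v^\perp$ has even dimension. We choose on it an orthogonal complex structure, with ${\rm i}$-eigenspace $\mathfrak a_v$. As in Samelson's construction \cite{Samelson},
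\[
\mathfrak s_v=\mathfrak a_v\oplus\bigoplus_{\alpha\in P}\mathfrak g_\alpha
\]
is an ${\rm ad}_{\mathfrak t}$-invariant subalgebra of $\mathfrak g^{\rm c}$. It is the ${\rm i}$-eigenspace of an orthogonal complex structure $I_v$ on the hyperplane $v^\perp\subset\mathfrak g$. The operator ${\rm ad}_v$ vanishes on $\mathfrak t$, and it equals $\alpha(v)I_v$ on the real plane $\mathfrak g\cap(\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha})$ for $\alpha\in P$. Hence, for an orthonormal basis $(e_j)$ of $v^\perp$,
\begin{equation}\label{trace}
\frac12\sum_j\big\langle[v,I_ve_j],e_j\big\rangle=-\sigma(v).
\end{equation}

For $z\in\mathfrak g$ we denote by $z^L$ and $z^R$ the left- and right-invariant vector fields with value $z$ at the identity. Then $\big[z^L,w^L\big]=[z,w]^L$, $\big[z^R,w^R\big]=-[z,w]^R$ and $\big[z^L,w^R\big]=0$. Let $D^+$ and $D^-$ be the flat metric connections defined by $D^+z^L=0$ and $D^-z^R=0$. They are invariant under left and right translations, and
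\begin{equation}\label{cartan}
D^+_UV-D^-_VU=[U,V]
\end{equation}
for all vector fields $U$, $V$. Indeed, the difference of the two sides is a tensor, and it vanishes for $U=z^R$, $V=w^L$. It follows from \eqref{cartan} that
\begin{equation}\label{derivatives}
D^-_{z^L}w^L=-[w,z]^L,\qquad D^+_{z^R}w^R=[w,z]^R .
\end{equation}

\begin{Remark}\label{bismutidentity}
Let $H$ be any $3$-form on a Riemannian manifold $(M,g)$, and let $\nabla^\pm$ be the metric connections with torsion $\pm H$. We write $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. If $\nabla$ is the Levi-Civita connection and $R^g$ its curvature, then
\begin{align*}
R^\pm(X,Y,Z,W)={}&R^g(X,Y,Z,W)\pm\tfrac12\big((\nabla_XH)(Y,Z,W)-(\nabla_YH)(X,Z,W)\big)\\
&+\tfrac14\big(g(H(X,Z),H(Y,W))-g(H(Y,Z),H(X,W))\big).
\end{align*}
The first and last terms are unchanged when the pairs $(X,Y)$ and $(Z,W)$ are exchanged. This gives the well-known identity (see \cite{Bismut})
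\begin{equation}\label{flip}
R^+(X,Y,Z,W)-R^-(Z,W,X,Y)=\tfrac12\,{\rm d}H(X,Y,Z,W).
\end{equation}
\end{Remark}

\section{Generalized K\"ahler structures on biquotients}

From now on $\dim G$ is odd. Given $a,b\in\mathfrak t$, consider the flow
\[
\varphi_t(x)=\exp(tb)\,x\exp(-ta),
\]
which is generated by the Killing field $\xi=b^R-a^L$. We call the pair $(a,b)$ \emph{admissible} if $|a|=|b|\ne0$ and $\varphi$ defines a free and proper action of $K=\mathbb R$ or of $K=\mathbb R/2\pi\mathbb Z$. In this case $\pi\colon G\to M=G/K$ is a principal bundle over an even-dimensional manifold.

The fields $a^L$ and $b^R$ are $K$-invariant, and so is the positive function
\[
u=\tfrac12|\xi|^2=|a|^2-\big\langle a^L,b^R\big\rangle .
\]
Since $\big\langle a^L,\xi\big\rangle=-u$ and $\big\langle b^R,\xi\big\rangle=u$, the forms
\[
\theta_+=-\frac1u\big\langle a^L,\cdot\big\rangle,\qquad \theta_-=\frac1u\big\langle b^R,\cdot\big\rangle
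\]
are two connections on $\pi$. The horizontal distribution of $\theta_+$ is the left-invariant one determined by $a^\perp$, and that of $\theta_-$ is the right-invariant one determined by $b^\perp$. We denote by $X^\pm$ the corresponding horizontal lifts of a vector field $X$ on $M$, and by $\Omega_\pm$ the curvature forms, so that $\pi^*\Omega_\pm={\rm d}\theta_\pm$. Evaluating ${\rm d}\theta_\pm$ on horizontal invariant fields we get
\begin{equation}\label{Omega}
\begin{aligned}
u\,\Omega_+\big(\pi_*z^L,\pi_*w^L\big)&=\langle[a,z],w\rangle, &\quad& z,w\in a^\perp,\\
u\,\Omega_-\big(\pi_*z^R,\pi_*w^R\big)&=\langle[b,z],w\rangle, && z,w\in b^\perp .
\end{aligned}
\end{equation}

The assumption $|a|=|b|$ makes the two horizontal distributions induce the same metric.

\begin{Lemma}\label{connections}
Let $(a,b)$ be admissible. Then $g(X,Y):=\langle X^+,Y^+\rangle=\langle X^-,Y^-\rangle$ is a Riemannian metric on $M$, and
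\[
\nabla^+_XY=\pi_*\big(D^+_{X^-}Y^+\big),\qquad \nabla^-_XY=\pi_*\big(D^-_{X^+}Y^-\big)
\]
are metric connections with torsion $H$ and $-H$ for a $3$-form $H$.
\end{Lemma}

\begin{proof}
Write $X^-=X^++\mu\xi$ for a function $\mu$. Then
\[
X^--\mu b^R=X^+-\mu a^L,
\]
and both sides are orthogonal sums. Thus $|X^-|^2+\mu^2|b|^2=|X^+|^2+\mu^2|a|^2$, so $|X^-|=|X^+|$.

The field $D^+_{X^-}Y^+$ is $K$-invariant. It is orthogonal to $a^L$, because $a^L$ is $D^+$-parallel. Therefore it is the lift $(\nabla^+_XY)^+$. In the same way $D^-_{X^+}Y^-=(\nabla^-_XY)^-$. Since $D^\pm$ are metric connections, so are $\nabla^\pm$.

By \eqref{cartan},
\[
\nabla^+_XY-\nabla^-_YX=\pi_*[X^-,Y^+]=[X,Y].
\]
If $S=\nabla^+-\nabla^-$, the torsion tensors are consequently
\[
T^+(X,Y)=-S_YX,\qquad T^-(X,Y)=-S_XY .
\]
So $g(S_XY,Z)$ is skew-symmetric in $X$, $Y$. It is also skew-symmetric in $Y$, $Z$, as both connections are metric. Hence it is a $3$-form $H$, and $T^+=S=-T^-$.
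\end{proof}

\begin{Lemma}\label{curvature}
For $z\in a^\perp$ and $w\in b^\perp$ we have
\begin{equation}\label{R}
R^+(X,Y)\,\pi_*z^L=-\Omega_-(X,Y)\,\pi_*[a,z]^L,\qquad
R^-(X,Y)\,\pi_*w^R=-\Omega_+(X,Y)\,\pi_*[b,w]^R .
\end{equation}
In particular, ${\rm d}H=0$.
\end{Lemma}

\begin{proof}
The connection $D^+$ is flat and $[X^-,Y^-]-[X,Y]^-=-\Omega_-(X,Y)\xi$. Therefore
\[
\big(R^+(X,Y)Z\big)^+=-\Omega_-(X,Y)\,D^+_\xi Z^+ .
\]
Since $[\xi,Z^+]=0$ and $D^-b^R=0$, formula \eqref{cartan} gives
\[
D^+_\xi Z^+=D^-_{Z^+}\xi=-D^-_{Z^+}a^L .
\]
At a point where $Z^+=z^L$, this equals $[a,z]^L$ by \eqref{derivatives}. Similarly,
\[
\big(R^-(X,Y)Z\big)^-=-\Omega_+(X,Y)\,D^-_\xi Z^-,\qquad D^-_\xi Z^-=D^+_{Z^-}b^R,
\]
and the last expression equals $[b,w]^R$ at a point where $Z^-=w^R$. This proves \eqref{R}.

Combining \eqref{R} with \eqref{Omega} we obtain
\[
R^+(X,Y,Z,W)=-u\,\Omega_-(X,Y)\,\Omega_+(Z,W)=R^-(Z,W,X,Y),
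\]
so ${\rm d}H=0$ by \eqref{flip}.
\end{proof}

We can now introduce the two complex structures.

\begin{Theorem}\label{GK}
Let $(a,b)$ be admissible. The formulas
\[
I\big(\pi_*z^L\big)=\pi_*(I_az)^L,\quad z\in a^\perp,\qquad
J\big(\pi_*w^R\big)=\pi_*(I_bw)^R,\quad w\in b^\perp,
\]
define complex structures on $M$. The triple $(g,I,J)$ is generalized K\"ahler, and $\nabla^+$, $\nabla^-$ are the Bismut connections of $(I,g)$ and $(J,g)$.
\end{Theorem}

\begin{proof}
The differential of $\varphi_t$ sends $z^L$ to $\big({\rm Ad}_{\exp(ta)}z\big)^L$, and ${\rm Ad}_{\exp(ta)}$ commutes with $I_a$. Hence $I$ is well defined, and it is $g$-orthogonal.

A complex vector field $X$ is of type $(1,0)$ if and only if $X^+$ is a section of the left-invariant distribution $\mathfrak s_a^L$. This distribution is involutive, because $\mathfrak s_a$ is a subalgebra. As $[X,Y]=\pi_*[X^+,Y^+]$, the structure $I$ is integrable. The distribution $\mathfrak s_a^L$ is also $D^+$-parallel, so $\nabla^+I=0$.

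The same argument with the right-invariant distribution $\mathfrak s_b^R$ shows that $J$ is an orthogonal complex structure and that $\nabla^-J=0$. By Lemma~\ref{connections}, $\nabla^\pm$ are the two Bismut connections and their torsion forms are opposite. By Lemma~\ref{curvature} these forms are closed.
\end{proof}

\section{Bismut Ricci forms and Chern classes}

For the structures of Theorem~\ref{GK} the CYT condition for each of the two complex structures is a linear condition on one of the generators.

\begin{Theorem}\label{ricci}
Let $(a,b)$ be admissible. Then
\[
\rho_I=\sigma(a)\,\Omega_-,\qquad \rho_J=\sigma(b)\,\Omega_+ .
\]
The form $\Omega_+$ vanishes nowhere if $a$ is not central, and $\Omega_-$ vanishes nowhere if $b$ is not central. Moreover, $[\Omega_+]=[\Omega_-]=:2\pi x$ in $H^2(M,\mathbb R)$, and
\[
c_1(M,I)=\sigma(a)\,x,\qquad c_1(M,J)=\sigma(b)\,x .
\]
\end{Theorem}

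\begin{proof}
The formulas for the Ricci forms follow from \eqref{R} and \eqref{trace}. The second statement follows from \eqref{Omega}. The difference $\theta_+-\theta_-$ is the pull-back of a $1$-form on $M$, so $\Omega_+$ and $\Omega_-$ are cohomologous. Finally, $\rho_I$ and $\rho_J$ represent $2\pi c_1(M,I)$ and $2\pi c_1(M,J)$.
\end{proof}

When $K=\mathbb R$ the class $x$ vanishes, and we need an obstruction to CYT metrics which is not topological. We use the stability obstruction of \cite{GJS}, in the following form.

Let $(M,J)$ be a compact complex manifold of dimension $n$, and let $F$ be the fundamental form of an SKT metric. Denote by $\widehat\nabla$ the metric connection whose torsion is opposite to that of the Bismut connection. By \eqref{flip} the curvature of $\widehat\nabla$ has type $(1,1)$. So $\widehat\nabla$ is the Chern connection of a holomorphic structure on $TM\otimes\mathbb C$, which we denote by $\mathcal Q(F)$. By \cite[Theorem~2.9]{Bismut} (see also \cite[Section~3]{GJS}), $\mathcal Q(F)$ is isomorphic to $T^{1,0}\oplus\big(T^{1,0}\big)^*$ with the operator
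\[
X+\eta\longmapsto\overline\partial X+\overline\partial\eta+c\,\iota_X\partial F,
\]
where $c\ne0$ is a universal constant.

Suppose that $F'$ is another SKT form and that $[F']=\lambda[F]$, with $\lambda\neq0$, in the Aeppli group $H^{1,1}_A(M,J)$. Then $\partial F'-\lambda\partial F$ is $\overline\partial$-exact. The two operators are then conjugate by a map $X+\eta\mapsto X+\lambda\eta+\iota_X\beta$, for a suitable $(2,0)$-form $\beta$. Hence
\begin{equation}\label{iso}
\mathcal Q(F')\cong\mathcal Q(F).
\end{equation}

\begin{Lemma}\label{obstruction}
Let $(a,b)$ be admissible, with $M$ compact and $\dim\mathfrak t=3$. Assume that $a$ is not central, that $\alpha(b)>0$ for every $\alpha\in P$, and that $\dim H^{1,1}_A(M,J)\le1$. Then no SKT metric on $(M,J)$ is CYT.
\end{Lemma}

\begin{proof}
Here $n=|P|+1$. By \eqref{Omega}, $\Omega_-$ is of type $(1,1)$ for $J$, and
\[
u\,\Omega_-\big(\pi_*w^R,J\pi_*w^R\big)=\sum_{\alpha\in P}\alpha(b)|w_\alpha|^2,\qquad w\in b^\perp,
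\]
where $w_\alpha$ is the component of $w$ in $\mathfrak g\cap(\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha})$. Thus $\Omega_-$ is closed and semi-positive of rank $n-1$.

Let $F$ be the fundamental form of $(J,g)$, and suppose that $F'$ is the fundamental form of an SKT and CYT metric on $(M,J)$. Integration against $\Omega_-^{n-1}$ is well defined on $H^{1,1}_A(M,J)$, and it is positive on both $[F]$ and $[F']$. So $[F']=\lambda[F]$ with $\lambda>0$, and \eqref{iso} holds.

For $F$ the connection $\widehat\nabla$ is $\nabla^+$. Choose a root $\alpha$, positive or negative, with $\alpha(a)>0$. The line bundle $\mathcal L=\pi_*\mathfrak g_\alpha^L\subset TM\otimes\mathbb C$ is $\nabla^+$-parallel, hence it is a holomorphic subbundle of $\mathcal Q(F)$. By \eqref{R} its Chern curvature $\Theta$ satisfies ${\rm i}\Theta=\alpha(a)\Omega_-$.

By \cite{Gauduchon} there is a form $\gamma$ conformal to $F'$ with $\partial\overline\partial\gamma^{n-1}=0$. The degree
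\[
\deg\mathcal L=\int_M{\rm i}\Theta\wedge\gamma^{n-1}
\]
does not depend on the Hermitian metric on $\mathcal L$, and the above formula for $\Theta$ shows that it is positive.

On the other hand, by \eqref{flip} the trace with respect to $F'$ of the Chern curvature of $\mathcal Q(F')$ is a constant multiple of the Bismut Ricci form of $F'$. So it vanishes, and the same is true of the trace with respect to $\gamma$. By \eqref{iso}, $\mathcal L$ is a holomorphic subbundle of $\mathcal Q(F')$. Since curvature decreases in holomorphic subbundles, the induced metric gives $\deg\mathcal L\le0$. This is a contradiction.
\end{proof}

\section{CYT metrics for only one complex structure}

We now choose $G$ and the admissible pair. We begin with circle actions.

\begin{Theorem}\label{S2}
Let $L=L'\times T^m$ be an even-dimensional compact Lie group, where $L'$ is non-trivial, semi-simple and simply connected and $m\ge0$. Let $x$ be the pull-back to $M=S^2\times L$ of a generator of $H^2\big(S^2,\mathbb Z\big)$.
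\begin{enumerate}
\item[$(i)$] For every integer $l\ge2$ there is a generalized K\"ahler structure on $M$ with $\rho_I=0$ and $c_1(M,J)=2l\,x$.
\item[$(ii)$] If $L'$ has rank at least two, then for all integers $k$, $l$ there is a generalized K\"ahler structure on $M$ with
\[
c_1(M,I)=2k\,x,\qquad c_1(M,J)=2l\,x .
\]
It can be chosen so that $\rho_I=0$ if $k=0$, and $\rho_J=0$ if $l=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $G={\rm SU}(2)\times L$, and let $h={\rm diag}({\rm i},-{\rm i})$ be the simple coroot of the first factor. Fix a bi-invariant metric on $L$. Let $a'$, $b'$ be integral combinations of the simple coroots $h_1,h_2,\dots$ of $L'$ such that $|a'|<|b'|$. We scale the bi-invariant metric of ${\rm SU}(2)$ so that $|h|^2=|b'|^2-|a'|^2$, and we set
\[
a=(h,a'),\qquad b=(0,b').
\]
Then $|a|=|b|$. By \eqref{coroots} the flow $\varphi$ has period $2\pi$, and on the first factor it is the Hopf action. So $(a,b)$ is admissible.

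The quotient is a bundle over ${\rm SU}(2)/S^1=S^2$ with fibre $L$. Its structure group is $L'\times L'$, acting by left and right translations. As this group is simply connected, the bundle is trivial and $G/K\cong S^2\times L$. The circle bundle $\pi$ is the pull-back of the Hopf bundle. Hence the class $x$ of Theorem~\ref{ricci} is the pull-back of a generator of $H^2\big(S^2,\mathbb Z\big)$, and we may arrange its sign by a reflection of $S^2$. The cohomology group $H^2(M,\mathbb Z)$ has no torsion, so the Chern classes are determined by their real images.

We have $\sigma(a)=2+\sigma(a')$ and $\sigma(b)=\sigma(b')$. For $(i)$ we take
\[
a'=-h_1,\qquad b'=l\,h_1 .
\]
For $(ii)$ we take
\[
a'=(k-1)h_1,\qquad b'=l\,h_1+N(h_1-h_2),
\]
where the integer $N$ is so large that $|a'|<|b'|$. By \eqref{coroots}, $\sigma(b)=2l$ in both cases, while $\sigma(a)=0$ in the first case and $\sigma(a)=2k$ in the second. The statements follow from Theorems~\ref{GK} and~\ref{ricci}.
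\end{proof}

\begin{Remark}
If $m=0$, the manifold $S^2\times L$ is spin and its second integral cohomology group is generated by $x$. The first Chern class of any almost complex structure is then an even multiple of $x$. Therefore in $(ii)$ all topologically possible pairs occur. When $|k|\neq|l|$, no diffeomorphism carries the homotopy class of $I$ to that of $J$ or $-J$. In particular, the two complex structures are not deformation equivalent.
\end{Remark}

\begin{Example}\label{threefold}
Let $G={\rm SU}(2)\times{\rm SU}(2)\times S^1$, with $|h|^2=3$ on the first factor and $|h|^2=1$ on the second. Take
\[
a=(h,-h,0),\qquad b=(0,2h,0),
\]
so that $|a|^2=|b|^2=4$. The circle acts by
\[
(p,q,y)\longmapsto\big(p\,{\rm e}^{-th},\ {\rm e}^{2th}q\,{\rm e}^{th},\ y\big),
\]
and the quotient is $S^2\times S^3\times S^1$. If $(q_1,q_2)$ is the first row of $q$, then $u=4+2\big(|q_1|^2-|q_2|^2\big)$. Since $\sigma(a)=0$ and $\sigma(b)=4$, we get a compact generalized K\"ahler threefold with
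\[
\rho_I=0,\qquad \rho_J=4\,\Omega_+,\qquad c_1(M,J)=4x\ne0 .
\]
\end{Example}

Actions of $\mathbb R$ give examples on the Lie groups themselves.

\begin{Theorem}\label{group}
Let $L$ be a compact simply connected Lie group of even rank $r\ge2$. There is a family of generalized K\"ahler structures $(g_\varepsilon,I_\varepsilon,J_\varepsilon)$ on $L$, defined for $\varepsilon$ near $0$, such that for $\varepsilon\neq0$ the form $\rho_{I_\varepsilon}$ is zero and $\rho_{J_\varepsilon}$ vanishes nowhere. If $r=2$ and $\varepsilon\ne0$ is sufficiently small, no SKT metric on $(L,J_\varepsilon)$ is CYT.
\end{Theorem}

\begin{proof}
Let $G=\mathbb R\times L$ with a product bi-invariant metric, and let $\partial$ be the unit vector of the first factor. In the maximal abelian subalgebra of $L$ choose $a_0\ne0$ with $\sigma(a_0)=0$, which is possible since $r\ge2$. Choose also $b'$ with $\alpha(b')>0$ for all $\alpha\in P$. For small $\varepsilon$ put
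\[
s=\sqrt{|b'|^2-\varepsilon^2|a_0|^2},\qquad a=s\partial+\varepsilon a_0,\qquad b=b' .
\]
The flow $\varphi_t$ translates the first factor by $-st$. So $(a,b)$ is admissible, and the slice $\{0\}\times L$ identifies the quotient with $L$. We have $\sigma(a)=0$ and $\sigma(b)>0$, and $a$ is not central when $\varepsilon\ne0$. The first statement follows from Theorems~\ref{GK} and~\ref{ricci}.

Now let $r=2$. The vector $b$ does not depend on $\varepsilon$, and we keep $I_b$ fixed. Then $J_\varepsilon$ depends smoothly on $\varepsilon$. For $\varepsilon=0$ we have $\xi=(b')^R-|b'|\partial$, and along the slice
\[
\pi_*\partial=\frac{(b')^R}{|b'|},\qquad \pi_*w^R=w^R\quad\text{for } w\in{\rm Lie}(L)\cap(b')^\perp .
\]
Thus $J_0$ is right-invariant and orthogonal for the bi-invariant metric of $L$. The inversion of $L$ turns it into a left-invariant Samelson complex structure.

By \cite[Section~3]{Barbaro}, $H^{1,1}_A$ is one-dimensional for every irreducible Samelson complex structure on a compact semi-simple Lie group which is compatible with a bi-invariant metric. Here irreducible means that the complex structure preserves the Cartan subalgebra of no nonzero proper ideal. This is automatic in rank two. The Aeppli numbers are upper semicontinuous under deformations \cite{Schweitzer}, so $\dim H^{1,1}_A(L,J_\varepsilon)\le1$ for small $\varepsilon$. The last statement now follows from Lemma~\ref{obstruction}.
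\end{proof}

Putting together the two constructions, we obtain the answer to the question in the introduction.

\begin{Corollary}\label{main}
Let $n$ denote the complex dimension.
\begin{enumerate}
\item[$(i)$] If $n\le2$, every compact generalized K\"ahler manifold with $\rho_I=0$ also has $\rho_J=0$.
\item[$(ii)$] For every $n\ge3$ there is a compact simply connected generalized K\"ahler manifold $(M,g,I,J)$ such that $g$ is CYT for $I$, while $(M,J)$ admits no metric which is both SKT and CYT.
\item[$(iii)$] For every $n\ge3$ there is a compact generalized K\"ahler manifold $(M,g,I,J)$ such that $g$ is CYT for $I$ and $c_1(M,J)\ne0$ in $H^2(M,\mathbb R)$. In particular, $(M,J)$ admits no CYT metric at all. For $n\ge4$ the manifold can be taken simply connected.
\end{enumerate}
\end{Corollary}

\begin{proof}
To prove $(i)$ we may assume that $M$ is connected. If $H=0$, which is always the case for $n=1$, both Hermitian structures are K\"ahler. Each of the conditions $\rho_I=0$, $\rho_J=0$ then says that $g$ is Ricci-flat. Suppose that $n=2$ and $H\neq0$. By the theorem of Gauduchon and Ivanov \cite{GI} (see also \cite[Example~2.7]{GJS}), a compact non-K\"ahler Hermitian surface whose metric is SKT and CYT is covered, up to scale, by $\mathbb C^2\setminus\{0\}$ with the Hopf metric $|z|^{-2}|{\rm d}z|^2$. Its Bismut connection is therefore flat. By \eqref{flip} the Bismut connection of $J$ is flat too, so $\rho_J=0$.

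For $n=3$, statement $(ii)$ is Theorem~\ref{group} with $L={\rm SU}(2)\times{\rm SU}(2)$, and $(iii)$ is Example~\ref{threefold}.

Let $n\ge4$. The groups ${\rm SU}(2)\times{\rm SU}(2)$, ${\rm SU}(3)$ and ${\rm Spin}(5)$ have dimensions $6$, $8$ and $10$. Hence some product $L$ of copies of them has dimension $2n-2$. Theorem~\ref{S2}$(i)$ gives a generalized K\"ahler structure on the simply connected manifold $S^2\times L$ with $\rho_I=0$ and $c_1(M,J)\ne0$. The Bismut Ricci form of any Hermitian metric on $(M,J)$ represents $2\pi c_1(M,J)$, so it cannot vanish. This proves $(ii)$ and $(iii)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL}
Apostolov V., Lahdili A., Lee K.-H., Pluriclosed 3-folds with vanishing Bismut Ricci form: general theory in the quasi-regular case, arXiv:2601.04937.

\bibitem{Barbaro}
Barbaro G., Bismut Hermitian Einstein metrics and the stability of the pluriclosed flow, arXiv:2307.10207.

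\bibitem{Bismut}
Bismut J.-M., A local index theorem for non-K\"ahler manifolds, \emph{Math. Ann.} \textbf{284} (1989), 681--699.

\bibitem{Brienza}
Brienza B., Generalized K\"ahler BHE threefolds, arXiv:2610.30130.

\bibitem{BCG}
Bursztyn H., Cavalcanti G.R., Gualtieri M., Reduction of Courant algebroids and generalized complex structures, \emph{Adv. Math.} \textbf{211} (2007), 726--765.

\bibitem{Cavalcanti}
Cavalcanti G.R., Reduction of metric structures on Courant algebroids, \emph{J. Symplectic Geom.} \textbf{4} (2006), 317--343.

\bibitem{GJS}
Garcia-Fernandez M., Jordan J., Streets J., Non-K\"ahler Calabi--Yau geometry and pluriclosed flow, \emph{J. Math. Pures Appl.} \textbf{177} (2023), 329--367, arXiv:2106.13716.

\bibitem{GHR}
Gates S.J., Hull C.M., Ro\v cek M., Twisted multiplets and new supersymmetric non-linear $\sigma$-models, \emph{Nuclear Phys.~B} \textbf{248} (1984), 157--186.

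\bibitem{Gauduchon}
Gauduchon P., Le th\'eor\`eme de l'excentricit\'e nulle, \emph{C.~R. Acad. Sci. Paris S\'er.~A} \textbf{285} (1977), 387--390.

\bibitem{GI}
Gauduchon P., Ivanov S., Einstein--Hermitian surfaces and Hermitian Einstein--Weyl structures in dimension~4, \emph{Math.~Z.} \textbf{226} (1997), 317--326.

\bibitem{Gualtieri}
Gualtieri M., Generalized K\"ahler geometry, \emph{Comm. Math. Phys.} \textbf{331} (2014), 297--331, arXiv:1007.3485.

\bibitem{HS}
Hassan S.F., Sen A., Marginal deformations of WZNW and coset models from $O(d,d)$ transformations, \emph{Nuclear Phys.~B} \textbf{405} (1993), 143--165.

\bibitem{KS}
Kazama Y., Suzuki H., New $N=2$ superconformal field theories and superstring compactification, \emph{Nuclear Phys.~B} \textbf{321} (1989), 232--268.

\bibitem{PR}
Podest\`a F., Raffero A., Bismut Ricci flat manifolds with symmetries, \emph{Proc. Roy. Soc. Edinburgh Sect.~A} \textbf{153} (2023), 1371--1390.

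\bibitem{Samelson}
Samelson H., A class of complex-analytic manifolds, \emph{Portugal. Math.} \textbf{12} (1953), 129--132.

\bibitem{Schweitzer}
Schweitzer M., Autour de la cohomologie de Bott--Chern, arXiv:0709.3528.

\bibitem{Streets}
Streets J., Classification of solitons for pluriclosed flow on complex surfaces, \emph{Math. Ann.} \textbf{375} (2019), 1555--1595.

\bibitem{Witten}
Witten E., On holomorphic factorization of WZW and coset models, \emph{Comm. Math. Phys.} \textbf{144} (1992), 189--212.

\end{thebibliography}

\end{document}
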